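\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}

\title{Harmonic analysis on generalized crested products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scarabotti and Tolli decomposed the permutation representation of the crested product of two finite homogeneous spaces with multiplicity. They asked for extensions to several invariant partitions and to several factors. We first give the orbits, the irreducible constituents and the spherical matrix coefficients for any number of factors, each controlled by the preceding ones through an arbitrary set of functions. For two factors this covers every group between the direct product and the wreath product. Then we remove both the ordering and the product structure, and solve the same problem for any transitive group enlarged by any family of normal subgroups acting independently on blocks. The answer is governed by a directed graph. Exactly one type of strongly connected component needs a separate rule. It leads to transvections over the field with two elements, and the binary Hamming scheme is an instance of it.
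\footnote{{\it AMS 2020 Math. Subj. Class.} Primary: 43A90. Secondary: 20C15, 20E22, 20B05, 05E30.}
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that $X=G/K$ is a finite homogeneous space. When $L(X)$ has multiplicities, the spectral study of invariant operators calls for an orthogonal splitting of every isotypic component, together with the spherical matrix coefficients. Scarabotti and Tolli \cite{ST} obtained these data for several constructions, among them the crested product of Bailey and Cameron \cite{BC}.

To form this product, take two spaces $X_i=G_i/K_i$, a normal subgroup $N$ of $G_2$, and the invariant partition of $X_1$ determined by a subgroup $K_1\le T\le G_1$. The crested product is generated by $G_1\times G_2$ and the maps
\[
(x_1,x_2)\longmapsto(x_1,f(x_1)x_2),
\]
where $f:X_1\to N$ is constant on each part. The main theorem of \cite{ST} on this construction, Theorem 4.12, lists the irreducible constituents of $L(X_1\times X_2)$. They are
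\begin{equation}\label{e:ST}
V\otimes V'\quad(N\text{ trivial on }V'),\qquad
(\Ind_T^{G_1}U)\otimes V'\quad(N\text{ nontrivial on }V'),
\end{equation}
where $V,U,V'$ are constituents of $L(X_1),L(T/K_1),L(X_2)$, and the multiplicities multiply. Remark 4.16 of \cite{ST}, following Sections 9 and 11 of \cite{BC}, proposes two problems for spaces with multiplicity. The first is to allow a family of partitions. The second is to develop a generalized crested product of many factors, analogous to the generalized wreath product over a poset. In the present paper we solve both problems for permutation groups, and we then dispense with the poset.

Two examples show the situations to be treated. In the first, a device has $n$ registers, and the $j$-th one holds a point of $G_j/K_j$. An operation changes one register by an element of $G_j$, computed by a prescribed rule from the contents of the earlier registers. In the second, the state is a word $x\in\mathbb{Z}_q^n$, $n\ge3$. Besides translations, we allow the operations which add $1$ to both $x_i$ and $x_{i+1}$ if $x_i-x_{i+1}$ has a given value, and do nothing otherwise. Here neighbouring operations control one another, so that no ordering is available. For $q=2$ the resulting permutation representation has $n+1$ constituents. We shall see that for $q\ge3$ it has $2q$, whatever the value of $n$.

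Section \ref{s:general} collects some facts on commutants. Section \ref{s:ordered} deals with the first example, with no hypothesis on the rules. The orbits of a point stabilizer are always products (Theorem \ref{t:orb1}). Every constituent is induced from an explicit subgroup of $G_1\times\dots\times G_n$ (Theorem \ref{t:dec1}). When these subgroups are direct products, one gets a recursive version of \eqref{e:ST} (Corollary \ref{c:tensor}).

In Section \ref{s:crests} we start from any transitive group and any family of \emph{crests}. A crest is a normal subgroup which is allowed to act independently on the blocks of an invariant partition. The crests form a directed graph, and the main difficulty comes from its cycles. We prove that a strongly connected component is as transitive as it can be, unless it is of a special type that we call symplectic (Proposition \ref{p:dich}). Analyzing this type as well, we obtain the orbits and the decomposition for every family (Theorems \ref{t:orb2} and \ref{t:dec2}). Without symplectic components the answer takes the short form of Corollary \ref{c:generic}.

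We now recall related work. Generalized wreath products and their characters are studied in \cite{BPRS,Ba}, and the composition of Gelfand pairs in \cite{CST}. D'Angeli and Donno \cite{DD} use the name generalized crested product for a construction on Markov chains over a poset. The recent paper \cite{Sc} decomposes a large class of actions of the full wreath product. A single crest corresponds to the wedge product of \cite{Mu} and the generalized wreath product of \cite{EP}, and the irreducible representations of a wedge product were found by Bagherian \cite{Bag}. Adjoining restrictions to blocks is also the idea behind Dobson's $5/2$-closure \cite{Do}. Finally, Section \ref{s:crests} is guided by the theory of groups generated by transvections over $\mathbb{F}_2$ \cite{BH,Ja,SSVZ,Se}. The graph of a family of transvections comes from there, and a linear version of Lemma \ref{l:elem}(4) appears in \cite{Se}. Our proofs use only standard representation theory.

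\medskip
{\bf Notation.} Groups and sets are finite and representations are unitary. $L(X)$ is the space of complex functions on $X$. Convolution in $L(G)$ is written as a product, $(f\psi)(g)=\sum_hf(h)\psi(h^{-1}g)$, and its unit is written $1$. We put $\psi^*(g)=\overline{\psi(g^{-1})}$. For $H\le G$, $e_H$ is the characteristic function of $H$ divided by $|H|$. We identify $L(G/K)$ with $L(G)e_K$. An empty product of subgroups is trivial, and an empty intersection is $G$.

\section{General theory}\label{s:general}

\subsection{The commutant of a larger group}

Let $X=G/K$ and $x_0=K$. Throughout, $W$ is a group of permutations of $X$ containing those induced by $G$, and $R$ is the stabilizer of $x_0$ in $W$.

A function $\psi\in L(K\backslash G/K)$ defines an operator $f\mapsto f\psi$ on $L(X)$ and a kernel
\begin{equation}\label{e:kernel}
(hx_0,gx_0)\longmapsto\psi(h^{-1}g).
\end{equation}
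Every $G$-invariant operator, or kernel, comes from a unique $\psi$; see \cite[Section 2.2]{ST}. Let $\HH_W$ be the algebra of those $\psi$ for which \eqref{e:kernel} is $W$-invariant. It gives the commutant of $W$ in $L(X)$. As a subspace of $L(X)$, it consists of the $R$-invariant functions.

By a \emph{system of matrix units} of a subalgebra of $L(G)$ we mean a basis $\Phi^\lambda_{ij}$, $1\le i,j\le m_\lambda$, such that
\[
\Phi^\lambda_{ij}\Phi^\mu_{kl}=\delta_{\lambda\mu}\delta_{jk}\Phi^\lambda_{il},
\qquad(\Phi^\lambda_{ij})^*=\Phi^\lambda_{ji}.
\]

\begin{lemma}\label{l:units}
Let $\Phi^\lambda_{ij}$ be a system of matrix units of $\HH_W$. Then
\[
L(X)=\bigoplus_\lambda\bigoplus_{i=1}^{m_\lambda}L(X)\Phi^\lambda_{ii}
\]
is an orthogonal decomposition into irreducible $W$-representations. Two summands are equivalent if and only if they have the same $\lambda$. Their dimension is $d_\lambda=|G|\Phi^\lambda_{11}(1_G)$, and the spherical matrix coefficients, as functions on $X$, are $\frac{|G|}{d_\lambda}\Phi^\lambda_{ij}$.
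\end{lemma}

\begin{proof}
The $\Phi^\lambda_{ii}$ act as mutually orthogonal projections whose sum is the identity. The intertwiners between two summands are given by $\Phi^\lambda_{ii}\HH_W\Phi^\mu_{jj}$, which has dimension $\delta_{\lambda\mu}$. Right convolution by $\psi$ on $L(G)$ has trace $|G|\psi(1_G)$, so that $|G|\Phi^\lambda_{ij}(1_G)=\delta_{ij}d_\lambda$. Finally, the vectors $\Phi^\lambda_{i1}$ span the $R$-invariant part of $L(X)\Phi^\lambda_{11}$, and the scalar product of $\Phi^\lambda_{i1}$ with the left $g$-translate of $\Phi^\lambda_{j1}$ is $\Phi^\lambda_{ij}(g)$.
\end{proof}

\subsection{Matrix units coming from subgroups}

Let $K\le T\le G$. Let $\gamma$ be an irreducible representation of $T$, of dimension $d_\gamma$, and let $u_1,\dots,u_{m_\gamma}$ be an orthonormal basis of its $K$-invariant vectors. Thus $m_\gamma$ is the multiplicity of $\gamma$ in $L(T/K)$. Set
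\begin{equation}\label{e:theta}
\theta^\gamma_{ij}(g)=\frac{d_\gamma}{|T|}\langle u_i,\gamma(g)u_j\rangle\quad(g\in T),
\qquad\theta^\gamma_{ij}(g)=0\quad(g\notin T).
\end{equation}
The space $L(T)\theta^\gamma_{ii}$ is a copy of $\gamma$ in $L(T/K)$. Its translates span $L(X)\theta^\gamma_{ii}$, which is therefore a copy of $\Ind_T^G\gamma$ in $L(X)$.

For $M\trianglelefteq T$, let $\HH(T,M)$ be the algebra of bi-$K$-invariant functions which vanish off $T$ and are constant on the cosets $gM$. By the orthogonality relations, the $\theta^\gamma_{ij}$ with $\gamma$ trivial on $M$ are a system of matrix units of $\HH(T,M)$. The next lemma serves to assemble systems of this kind.

\begin{lemma}\label{l:patch}
Let $\HH_a$, $a\in I$, be subalgebras of $\HH_W$, each with a system of matrix units. Let $p_a\in L(G)$ be mutually orthogonal self-adjoint idempotents with sum $1$. Suppose that $p_a$ commutes with $\HH_W$, that $p_ae_K\in\HH_W$, and that $p_a\HH_W=p_a\HH_a$. Then the nonzero functions $p_a\Theta$, with $a\in I$ and $\Theta$ a matrix unit of $\HH_a$, form a system of matrix units of $\HH_W$.
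\end{lemma}

\begin{proof}
$\HH_W$ is the direct sum of the ideals $p_a\HH_W$. The map $\psi\mapsto p_a\psi$ is a $*$-homomorphism of $\HH_a$ onto $p_a\HH_W$, and its kernel is a sum of full matrix blocks.
\end{proof}

\section{Harmonic analysis of a generalized crested product}\label{s:ordered}

\subsection{The construction and its orbits}

In this section $X_j=G_j/K_j$ for $j=1,\dots,n$, and
\[
G=G_1\times\dots\times G_n,\quad K=K_1\times\dots\times K_n,\quad X=X_1\times\dots\times X_n.
\]
We regard $G_j$ as a subgroup of $G$.

\begin{definition}\label{d:gcp}
For each $j$, let $B_j$ be any set of functions $X_1\times\dots\times X_{j-1}\to G_j$. Let $f\in B_j$ act on $X$ by replacing $x_j$ with $f(x_1,\dots,x_{j-1})x_j$ and keeping the other coordinates. The \emph{generalized crested product} is the permutation group $W$ generated by $G$ and $B_1,\dots,B_n$.
\end{definition}

For $n=2$ we obtain every group between $G_1\times G_2$ and $G_2\wr G_1$, because such a group is generated by $G_1$ and its intersection with the base group $G_2^{X_1}$. In general we obtain every group built by adding one factor at a time and choosing, at each step, any group between the direct and the wreath product.

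View $f\in B_j$ as a function on $G$, by evaluating it at the first $j-1$ coordinates of $gx_0$. For $M_j\trianglelefteq G_j$ put
\[
T_j(M_j)=\{u\in G:\ f(hu)\in f(h)M_j\text{ for all }h\in G,\ f\in B_j\}.
\]
This is a subgroup containing $K$ and $G_j,\dots,G_n$. For a normal subgroup of the form $M=M_1\times\dots\times M_n$ put
\[
T(M)=T_1(M_1)\cap\dots\cap T_n(M_n),
\]
and call $M$ \emph{closed} if $M\le T(M)$. Since $T(M)$ increases with $M$, a product of closed subgroups is closed.

For $u\in G$, let $\nu_j(u)$ be the normal subgroup of $G_j$ generated by the elements $f(h)^{-1}f(hu)$, with $h\in G$ and $f\in B_j$. It depends only on $u_1,\dots,u_{j-1}$, and $\nu_j(u)\le M_j$ if and only if $u\in T_j(M_j)$. Given $g\in G$, define recursively
\[
M_j(g)=\prod_{u\in gM_1(g)\cdots M_{j-1}(g)}\nu_j(u),\qquad M(g)=M_1(g)\times\dots\times M_n(g).
\]

\begin{theorem}\label{t:orb1}
The $R$-orbit of $x=gx_0$ is $\prod_{j}K_jM_j(g)x_j$. Moreover,
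\begin{equation}\label{e:sum1}
\HH_W=\sum_{M\ \mathrm{closed}}\HH(T(M),M).
\end{equation}
\end{theorem}

\begin{proof}
The kernel \eqref{e:kernel} is invariant under $f\in B_j$ if and only if $\psi(au)=\psi(u)$ for all $h,u\in G$, where $a=h^{-1}f(h)^{-1}f(hu)h$. We may vary $h_j$ without changing $f(h)$ or $f(hu)$. So, for fixed $u$ and varying $h$ and $f$, the elements $a$ generate $\nu_j(u)$. The set of these elements is unchanged when $u$ is multiplied by an element of $G_j$. Therefore $\HH_W$ consists of the bi-$K$-invariant functions which are unchanged by the \emph{moves}
\[
u\longmapsto ua,\qquad a\in\nu_j(u).
\]
We call $j$ the level of the move. Every move is reversible.

Write $M_j=M_j(g)$ and $M=M(g)$. If $u\in gM$, then $\nu_j(u)\le M_j$ for every $j$. Hence $gM$ is stable under moves and is contained in $T(M)$. In particular $M$ is closed.

We claim that $gM_1\cdots M_j$ is connected by moves of level at most $j$. Assume this for $C=gM_1\cdots M_{j-1}$. Moves of level less than $j$ commute with multiplication by $G_j$, so each set $Cb$, $b\in G_j$, is connected. If $u\in C$ and $a\in\nu_j(u)$, the move $ub\mapsto uba$ joins $Cb$ to $Cba$. These elements $a$ generate $M_j$, and the claim follows.

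Since $K$ lies in every $T_j(M_j)$, left and right multiplication by $K$ preserve the moves. Thus the sets $KgM(g)K$ partition $G$, and their characteristic functions form a basis of $\HH_W$. This gives the orbits and the inclusion $\subseteq$ in \eqref{e:sum1}.

Conversely, let $M$ be closed. A move from $u\in T(M)$ stays in $uM\subseteq T(M)$. By reversibility, a move from outside $T(M)$ stays outside. So $\HH(T(M),M)\subseteq\HH_W$.
\end{proof}

\subsection{The permutation representation}

\begin{theorem}\label{t:dec1}
Consider all pairs $(M,\gamma)$, where $M=M_1\times\dots\times M_n$ with $M_j\trianglelefteq G_j$, and $\gamma$ is an irreducible constituent of $L(T(M)/K)$ such that
\begin{equation}\label{e:ker}
G_j\cap\ker\bigl(\Ind_{T(M)}^G\gamma\bigr)=M_j,\qquad j=1,\dots,n.
\end{equation}
Then
\[
L(X)=\bigoplus_{(M,\gamma)}m_\gamma\Ind_{T(M)}^G\gamma
\]
is the isotypic decomposition under $W$. The $m_\gamma$ copies are the mutually orthogonal spaces $L(X)\theta^\gamma_{ii}$. The spherical matrix coefficients are those of $\gamma$ on $T(M)/K$, extended by zero to $X$.
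\end{theorem}

\begin{proof}
For closed $M$, set
\[
\eps_M=e_M\prod_{M'}(1-e_{M'}),
\]
where $M'$ runs over the minimal closed subgroups properly containing $M$. This central idempotent acts as the identity on an irreducible representation of $G$ exactly when $M$ is the largest closed subgroup of its kernel. So the $\eps_M$ are orthogonal and have sum $1$. Each is a linear combination of idempotents $e_L$ with $L$ closed, whence $\eps_Me_K\in\HH_W$.

Let $L$ be closed. If $L\not\le M$, then $\eps_M\HH(T(L),L)=0$. If $L\le M$, then $e_M\HH(T(L),L)\subseteq\HH(T(M),M)$. By \eqref{e:sum1}, Lemma \ref{l:patch} applies. Thus the nonzero functions $\eps_M\theta^\gamma_{ij}$, with $M$ closed and $\gamma$ an irreducible representation of $T(M)$ trivial on $M$, are a system of matrix units of $\HH_W$.

Next we show that each $M'$ above lies in $T(M)$. Let $j$ be the largest index with $M'_j\ne M_j$. For $k>j$ we have $M'_j\le T_k(M'_k)=T_k(M_k)$. For $k\le j$ we have $M'_j\le G_j\le T_k(M_k)$. Hence $MM'_j\le T(M)$. So $MM'_j$ is closed, and it equals $M'$ by minimality.

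It follows that $\eps_M\theta^\gamma_{ij}=\theta^\gamma_{ij}$ if $\gamma$ is nontrivial on every $M'$, and that $\eps_M\theta^\gamma_{ij}=0$ otherwise. Recall that the kernel of $\Ind\gamma$ is the largest normal subgroup of $G$ contained in $\ker\gamma$. So \eqref{e:ker} implies that $M$ is closed, that $\gamma$ is trivial on $M$, and that $\gamma$ is nontrivial on every $M'$. Conversely, let $M$ be closed and $\gamma$ trivial on $M$, and suppose that $L_j=G_j\cap\ker\Ind\gamma$ is larger than $M_j$. Then $ML_j\le T(M)$ is closed, so it contains some $M'$, and $\gamma$ is trivial on that $M'$. The surviving pairs are therefore those satisfying \eqref{e:ker}, and Lemma \ref{l:units} ends the proof.
\end{proof}

We say that the data are \emph{rectangular} if, for all $j$ and all $M_j\trianglelefteq G_j$, there are subgroups $T_{ij}(M_j)\le G_i$ with
\[
T_j(M_j)=T_{1j}(M_j)\times\dots\times T_{j-1,j}(M_j)\times G_j\times\dots\times G_n.
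\]
This holds when each $f\in B_j$ depends on just one coordinate, which may vary with $f$. In particular it always holds for $n=2$.

\begin{corollary}\label{c:tensor}
Suppose that the data are rectangular. For $i=n,n-1,\dots,1$ in turn, put
\[
H_i=\bigcap_{j>i}T_{ij}(\ker V_j)\qquad(H_n=G_n),
\]
choose an irreducible constituent $\gamma_i$ of $L(H_i/K_i)$, and put $V_i=\Ind_{H_i}^{G_i}\gamma_i$. Then
\[
L(X)=\bigoplus_{\gamma_n,\dots,\gamma_1}m_{\gamma_1}\cdots m_{\gamma_n}\,(V_1\otimes\dots\otimes V_n)
\]
is the isotypic decomposition under $W$. The spherical matrix coefficients are the products of those of the $\gamma_i$, extended by zero.
\end{corollary}

\begin{proof}
Now $T(M)$ is the direct product of the groups $\bigcap_{j>i}T_{ij}(M_j)\le G_i$. So $\gamma=\bigotimes\gamma_i$ and $\Ind\gamma=\bigotimes V_i$, and \eqref{e:ker} reads $M_j=\ker V_j$.
\end{proof}

\begin{corollary}
For arbitrary $B_j$, $(W,R)$ is a Gelfand pair if and only if every $(G_j,K_j)$ is a Gelfand pair.
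\end{corollary}

\begin{proof}
$\HH_W$ is a subalgebra of $\bigotimes_jL(K_j\backslash G_j/K_j)$, which gives one implication. For the other, $M=G_{j+1}\cdots G_n$ is closed and $T(M)\ge KG_jM$. So $\HH_W$ contains $\HH(KG_jM,M)\cong L(K_j\backslash G_j/K_j)$.
\end{proof}

\begin{example}
Take a poset on $\{1,\dots,n\}$, numbered so that $i\prec j$ implies $i<j$. For each relation $i\prec j$ choose $N_{ij}\trianglelefteq G_j$ and $K_i\le S_{ij}\le G_i$. Let $B_j$ consist of the functions $X_i\to N_{ij}$, $i\prec j$, which are constant on the blocks $gS_{ij}/K_i$. In Corollary \ref{c:tensor}, $H_i$ is then the intersection of those $S_{ij}$ for which $N_{ij}$ acts nontrivially on $V_j$. For a chain of two elements this is \eqref{e:ST}.

If several pairs $(N_{ij},S_{ij})$ are attached to one relation, the same rule holds, with all of them entering the intersection. No condition on the lattices they generate is needed. This answers the two questions of \cite[Remark 4.16]{ST}.
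\end{example}

\begin{example}
Let $G_1=G_2=\mathbb{F}_q^m$ act by translations, and let $B_2=\{x\mapsto ax:a\in\mathbb{F}_q\}$. If $\gamma_2$ is a nontrivial character, then $H_1$ is the $\mathbb{F}_q$-hyperplane contained in its kernel. We get $q^m$ constituents of dimension $1$ and $(q^m-1)q^{m-1}$ of dimension $q$.
\end{example}

\begin{example}
Let $G_1=G_2=H$ be any group and $G_3=C_2$, all acting on themselves by left translation. Let $B_1=B_2=\emptyset$, and let $B_3$ consist of all $C_2$-valued functions of $x_1x_2^{-1}$. Then $T_3(1)=\Delta\times C_2$, where $\Delta$ is the diagonal of $H\times H$, so the data are not rectangular for $H\neq1$. Let $\rho,\rho'$ run over the irreducible representations of $H$. By Theorem \ref{t:dec1}, the constituents are $\rho\otimes\rho'\otimes1$, with multiplicity $d_\rho d_{\rho'}$, and $(\Ind_\Delta^{H\times H}\rho)\otimes\mathrm{sgn}$, with multiplicity $d_\rho$.
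\end{example}

\section{Harmonic analysis of an arbitrary family of crests}\label{s:crests}

\subsection{Crests and their graph}

From now on $X=G/K$ is any homogeneous space.

\begin{definition}
A \emph{crest} is a pair $c=(N_c,T_c)$ with $N_c\trianglelefteq G$ and $KN_c\le T_c\le G$. The group $N_c$ preserves each block $A=gT_cx_0$. For $n\in N_c$, let $n_A$ be the permutation which acts as $n$ on $A$ and fixes all other points. Given a family $\CC$ of crests, $W$ is the group generated by $G$ and all the permutations $n_A$ arising from $\CC$.
\end{definition}

The crested product of the Introduction is the case of the single crest $(1\times N,\,T\times G_2)$ of $G_1\times G_2$.

We say that $c$ is \emph{lit} at $g\in G$ if $g\notin T_c$. In that case a \emph{move at $c$} replaces $g$ by $gn$, with $n\in N_c$. Moves are reversible. We write $g\sim h$ if a sequence of moves joins $g$ to $h$, and $[g]$ for the class of $g$. Clearly $k[g]k'=[kgk']$ for $k,k'\in K$.

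\begin{lemma}\label{l:moves}
$\HH_W$ consists of the bi-$K$-invariant functions which are constant on classes. Hence the $R$-orbit of $gx_0$ is $K[g]x_0$.
\end{lemma}

\begin{proof}
If two points are both inside $A$ or both outside $A$, then $n_A$ acts on the pair as an element of $G$ does. Otherwise they are $hx_0$ and $gx_0$ with $u=h^{-1}g\notin T_c$, and $n_A$ changes $u$ into $h^{-1}ng$ or $h^{-1}n^{-1}g$. As $n$ varies, these elements run over $uN_c$. Every $u\notin T_c$ occurs in this way.
\end{proof}

Draw an arrow $c\to d$ when $N_c\not\le T_d$. There are no loops. If $c\not\to d$, multiplication by $N_c$ does not affect whether $d$ is lit. A \emph{component} will always mean a strongly connected component of this graph. For $S\subseteq\CC$ we put
\[
N_S=\prod_{c\in S}N_c,\qquad T_S=\bigcap_{c\in S}T_c.
\]
Let $M\trianglelefteq G$ and $T\le G$. We say that $M$ is \emph{free off $T$} if, for every $g\in G$, the elements of $gM\setminus T$ are all equivalent. Thus $N_c$ is free off $T_c$. If $M,M'\le T$ are both free off $T$, so is $MM'$.

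\begin{lemma}\label{l:elem}
\begin{enumerate}
\item[(1)] If $c_0\to c_1\to\dots\to c_k$ and $c_0$ is lit at $g$, then moves at $c_0,\dots,c_{k-1}$ lead from $g$ to an element at which $c_k$ is lit.
\item[(2)] Let $M\trianglelefteq G$, $M\not\le T_d$ and $n\in N_d$. If each of $gM$ and $gnM$ lies in a single class, then $g\sim gn$. In particular, if such an $M$ is contained in $T$ and is free off $T$, then $N_d$ is free off $T$.
\item[(3)] Let $S$ be a component, $c\in S$ and $z\in T_S$. If $h\sim zh$ for all $h\notin T_c$, then $g\sim zg$ for all $g\notin T_S$.
\item[(4)] If $S$ is a component and there is a path from $S$ to $d\notin S$, then $N_d\le T_S$ and $N_d$ is free off $T_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $c\to d$, no coset of $N_c$ is contained in $T_d$. Apply this along the path.

(2) Choose $m\in M$ with $gm\notin T_d$. Then $g\sim gm\sim gmn\sim gn$, because $gmn\in gnM$.

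(3) By (1), moves at crests of $S$ lead from $g$ to some $h\notin T_c$. Since $z\in T_S$, the same moves lead from $zg$ to $zh$. So $g\sim h\sim zh\sim zg$.

(4) There is no arrow from $d$ to $S$, so $N_d\le T_S$. Take a path $c\to d_1\to\dots\to d_k=d$ with only $c$ in $S$. By (2), $N_{d_1}$ is free off $T_c$. By (3), it is free off $T_S$. Now apply (2), with $T=T_S$, along the rest of the path.
\end{proof}

\subsection{Strongly connected families}

The following lemma is the key step.

\begin{lemma}\label{l:key}
Let $S$ be a strongly connected family of crests and $C$ a coset of $N_S$. Suppose that, for some $c\in S$, either $C\cap T_c=\emptyset$ or $[N_S:N_S\cap T_c]\ge3$. Then all elements of $C\setminus T_S$ are equivalent.
\end{lemma}

\begin{proof}
Put $T=T_c$. List $S$ as $c=c_0,c_1,\dots,c_r$ so that each $c_i$, $i\ge1$, receives an arrow from an earlier crest. Put $M_i=N_{c_0}\cdots N_{c_i}$. Then $M_i\not\le T_{c_{i+1}}$.

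Suppose that $C\cap T=\emptyset$. Every coset of $M_0$ in $C$ lies in one class. By Lemma \ref{l:elem}(2) and induction, the same holds for every $M_i$. The case $i=r$ is the assertion.

Now suppose that $[N_S:N_S\cap T]\ge3$. By Lemma \ref{l:elem}(1), it suffices to prove that $N_S$ is free off $T$. Let $k$ be the least index with $TM_k=TN_S$. Then $k\ge1$. Put $T'=TM_{k-1}$, so that $N_{c_k}\not\le T'$. In particular $c_k\to c$.

\emph{Step 1: $M_k$ is free off $T$.} The group $M_0$ is free off $T'$. By Lemma \ref{l:elem}(2) and induction, so is $M_{k-1}$. Fix a coset $D$ of $M_k$ and an element $z\in D\setminus T'$, which exists because $M_k\not\le T'$. Let $h\in D\setminus T$. There is a path from $c$ to $c_k$ whose other vertices lie among $c_0,\dots,c_{k-1}$. So $h\sim h'$ for some $h'\in D$ at which $c_k$ is lit. Write $z=h'nm$ with $n\in N_{c_k}$ and $m\in M_{k-1}$. Since $m\in T'$, we have $h'n\notin T'$. Therefore $h\sim h'\sim h'n\sim z$.

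\emph{Step 2: if $k\le i<r$ and $M_i$ is free off $T$, then so is $M_{i+1}$.} Let $b$ be the second vertex of the path used in Step 1, and put $H=T\cap T_b$. There is a path $b\to\dots\to c_k\to c$ inside $\{c_0,\dots,c_k\}$. So an element outside $T_b$ is equivalent to an element outside $T$ in the same coset of $M_i$. Hence $M_i$ is free off $H$.

We have $[M_i:M_i\cap T]=[TN_S:T]\ge3$. Also $N_c\le M_i\cap T$, while $N_c\not\le T_b$. Consequently $[M_i:M_i\cap H]\ge6$.

Let $d=c_{i+1}$, let $n\in N_d$, and let $D$ be a coset of $M_i$. The proportions of elements $z\in D$ satisfying
\[
z\in H,\qquad zn\in H,\qquad z\in T_d
\]
are at most $\frac16$, $\frac16$ and $\frac12$. So some $z\in D$ satisfies none of these conditions, and the move $z\mapsto zn$ joins $D\setminus H$ to $Dn\setminus H$. As $n$ was arbitrary, $M_{i+1}$ is free off $H$, and hence off $T$.
\end{proof}

\begin{definition}
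A component $S$ with $|S|\ge2$ is \emph{symplectic} if, for all $c,d\in S$,
\begin{enumerate}
\item[(S1)] $[N_S:N_S\cap T_c]=2$;
\item[(S2)] $c\to d$ if and only if $d\to c$;
\item[(S3)] $[N_c:N_c\cap T_S]=2$.
\end{enumerate}
The other components with $|S|\ge2$ are called \emph{ordinary}.
\end{definition}

Suppose that (S1) holds, and put
\[
T_S^*=\bigcap_{c\in S}T_cN_S.
\]
This group contains $T_S$ and $N_S$. Since $T_c$ has index $2$ in $T_cN_S$, there is a character $\varphi_c:T_S^*\to\{\pm1\}$ with kernel $T_c\cap T_S^*$. In particular $T_S\trianglelefteq T_S^*$. For symplectic $S$ we also put
\[
Z_S=\prod_{c\in S}(N_c\cap T_S),
\]
a normal subgroup of $T_S^*$ contained in $N_S\cap T_S$.

\begin{proposition}\label{p:dich}
Let $S$ be a component.
\begin{enumerate}
\item[(1)] If $S$ is not symplectic, then $N_S$ is free off $T_S$.
\item[(2)] If $S$ is symplectic, then $gN_S\subseteq[g]$ for $g\notin T_S^*$, and $gZ_S\subseteq[g]$ for $g\in T_S^*\setminus T_S$.
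\end{enumerate}
\end{proposition}

\begin{proof}
(1) The case $|S|=1$ is clear. Let $|S|\ge2$, and discard the crests outside $S$. Every crest receives an arrow, so the indices in (S1) are at least $2$. If (S1) fails, Lemma \ref{l:key} applies.

Suppose that (S1) holds and (S2) fails, say $c\to d$ and $d\not\to c$. Then $N_d\le T_c\cap T_d$. The group $N_d$ is free off $T_d$, and also off $T_c$ by Lemma \ref{l:elem}(2). So we may replace $T_d$ by $T_c\cap T_d$ without changing $\sim$, $N_S$ or $T_S$. No arrow is lost. The subgroups $N_S\cap T_c$ and $N_S\cap T_d$ are distinct, because only the first contains $N_c$. Their intersection has index $4$ in $N_S$, and Lemma \ref{l:key} applies again.

Finally, suppose that (S1) and (S2) hold and (S3) fails at $c$. A coset of $N_S$ outside $T_S^*$ is disjoint from some $T_d$ and is covered by Lemma \ref{l:key}. So we may replace $G$ by $T_S^*$, and each $T_d$ by $T_d\cap T_S^*$. All the $T_d$ are now normal. Choose $d$ with $c\to d$. The normal subgroup $N_c\cap T_d$ has index $2$ in $N_c$, so it is not contained in $T_S$. Adjoin the crest
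\[
c'=(N_c\cap T_d,\ T_c),
\]
which provides no new moves and changes neither $N_S$ nor $T_S$. There is an arrow from $c'$ to $S$. Moreover $d\to c'$ by (S2), while $c'\not\to d$. The enlarged family is strongly connected, satisfies (S1) and violates (S2). This is the previous case.

(2) The first assertion follows from Lemma \ref{l:key}. For the second, let $z\in N_c\cap T_S$. Then $h\sim zh$ for $h\notin T_c$, since $zh\in hN_c$. By Lemma \ref{l:elem}(3), $Z_Sg\subseteq[g]$ for every $g\notin T_S$. If $g\in T_S^*$, then $Z_Sg=gZ_S$.
\end{proof}

\subsection{The orbits of the stabilizer}

A set $F\subseteq\CC$ is \emph{closed} if no arrow leaves it. For closed $F$, put $T^F=T_{\CC\setminus F}$, so that $KN_F\le T^F$. Let $\partial F$ be the set of components $S$, disjoint from $F$, for which $F\cup S$ is closed. Note that
\begin{equation}\label{e:add}
S\in\partial F,\quad d\notin F\cup S\quad\Longrightarrow\quad N_S\le T_d.
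\end{equation}

A \emph{frame} is a pair $(F,E)$, where $F$ is closed and $E$ is a union, possibly empty, of symplectic components in $\partial F$. We write $S\subseteq E$ to indicate one of these components. Put
\[
G_{F,E}=T^{F\cup E}\cap\bigcap_{S\subseteq E}T_S^*,\qquad
M_{F,E}=N_F\prod_{S\subseteq E}Z_S.
\]
From \eqref{e:add} and the definitions we get
\begin{equation}\label{e:incl}
M_{F,E}\le T^F\le G_{F,E},\qquad N_{F\cup E}\le G_{F,E},\qquad M_{F,E}\trianglelefteq G_{F,E}.
\end{equation}
We define
\[
\HH_{F,E}=\HH_W\cap\HH(G_{F,E},M_{F,E}).
\]
A function in $\HH(G_{F,E},M_{F,E})$ is unchanged by moves at crests of $F$, and it vanishes wherever a crest outside $F\cup E$ is lit. So it belongs to $\HH_{F,E}$ if and only if it is unchanged by the moves at crests of $E$. In particular $\HH_{F,\emptyset}=\HH(T^F,N_F)$.

For $g\in G$, let $\Lambda(g)$ be the smallest closed set containing the crests lit at $g$. A move at $c$ can light $d$ only if $c\to d$, and moves are reversible. Hence $\Lambda$ is constant on $K[g]K$. A \emph{source} of $\Lambda(g)$ is a component $S\subseteq\Lambda(g)$ which receives no arrow from $\Lambda(g)\setminus S$. For a source we have
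\begin{equation}\label{e:source}
g\notin T_S,\qquad N_{\Lambda(g)\setminus S}\le T_S.
\end{equation}
Let $E$ be the union of the symplectic sources $S$ with $g\in T_S^*$, and let $F=\Lambda(g)\setminus E$. Then $(F,E)$ is a frame and $g\in G_{F,E}$. We call it the \emph{frame of $g$}. It is constant on $[g]$, because $N_{\Lambda(g)}\le T_S^*$ for every symplectic source $S$.

\begin{theorem}\label{t:orb2}
Let $(F,E)$ be the frame of $g$. Let $Y$ be the union of the cosets $g'M_{F,E}$, where $g'$ is obtained from $g$ by moves at crests of $E$. Then
\[
[g]=\{h\in Y:\Lambda(h)=\Lambda(g)\}.
\]
In particular, if $E=\emptyset$, the $R$-orbit of $gx_0$ is $\{hx_0:h\in KgN_F,\ \Lambda(h)=F\}$. Moreover,
\begin{equation}\label{e:sum2}
\HH_W=\sum_{\text{\rm frames }(F,E)}\HH_{F,E}.
\end{equation}
\end{theorem}

\begin{proof}
Write $M=M_{F,E}$. We first check that $Y$ is stable under moves. Since $Y\subseteq G_{F,E}$, only crests of $F\cup E$ are lit on $Y$. A move at a crest of $F$ preserves the coset of $M$. If $c\in E$ is lit at $h\in g'M$, then it is lit at $g'$, because $M\le T_c$. Moreover $hn\in g'nM$ for $n\in N_c$, by \eqref{e:incl}. So $Y$ is a union of classes, and $[g]\subseteq Y$.

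Now let $h\in g'M$ with $\Lambda(h)=\Lambda(g)$. Let $S_1,\dots,S_t$ be the sources of $\Lambda(g)$. We can write
\[
h=g'm_1\cdots m_t\,m.
\]
Here $m_i\in Z_{S_i}$ if $S_i\subseteq E$ and $m_i\in N_{S_i}$ otherwise, while $m$ is a product of elements of groups $N_d$ with $d\in\Lambda(g)$ in no source. Put $g_i=g'm_1\cdots m_i$.

By \eqref{e:source}, all the factors $m_1,\dots,m_t,m$ other than $m_i$ lie in $T_{S_i}$, whereas $g'$ and $h$ do not. Hence $g_{i-1}$ and $g_i$ are both outside $T_{S_i}$. If $S_i$ is symplectic, then $g_{i-1}\in T_{S_i}^*$ exactly when $S_i\subseteq E$. In every case Proposition \ref{p:dich} gives $g_{i-1}\sim g_i$. Finally, $g_t$ lies outside all the $T_{S_i}$, and every $d$ occurring in $m$ is reached from a source and has $N_d\le T_{S_i}$ for all $i$. So $g_t\sim h$ by Lemma \ref{l:elem}(4). This proves the description of $[g]$.

The characteristic function of $KYK$ belongs to $\HH_{F,E}$. The set $KYK$ is the disjoint union of $K[g]K$ and of sets $K[h]K$ with $\Lambda(h)\subsetneq\Lambda(g)$. By induction on $|\Lambda(g)|$, the characteristic function of $K[g]K$ lies in the right hand side of \eqref{e:sum2}. Lemma \ref{l:moves} completes the proof.
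\end{proof}

\subsection{The permutation representation}

We first construct matrix units for a fixed frame $(F,E)$. Put $\bar G=G_{F,E}/M_{F,E}$.

Let $c\in S\subseteq E$. By (S3), the image of $N_c$ in $\bar G$ has order at most $2$. It is nontrivial, since $M_{F,E}\le T_S$ and $N_c\not\le T_S$. Being normal, it is generated by a central involution $v_c$. Let $V$ be the subgroup generated by the $v_c$, $c\in E$. It is the image of $N_{F\cup E}$.

The character $\varphi_c$ passes to $\bar G$, and $\varphi_c(v_c)=1$. Therefore
\[
\tau_c(g)=\begin{cases}g&\text{if }\varphi_c(g)=1,\\ gv_c&\text{if }\varphi_c(g)=-1\end{cases}
\]
defines an involutive automorphism of $\bar G$. Let $\Gamma$ be the group generated by the $\tau_c$, $c\in E$. It fixes the image of $T^F$ pointwise, and it preserves the image of $N_S$ for each $S\subseteq E$. On $\bar G$, a nontrivial move at $c$ is an application of $\tau_c$. Hence $\HH_{F,E}$ is the algebra of $\Gamma$-invariant functions in $\HH(G_{F,E},M_{F,E})$.

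Choose a representative $\chi$ in each $\Gamma$-orbit of characters of $V$, and let $\Gamma_\chi$ be its stabilizer. For $\tau\in\Gamma$, the map $g\mapsto g^{-1}\tau(g)$ is a homomorphism $\bar G\to V$. Let $G_\chi\le G_{F,E}$ be the preimage of the subgroup
\[
\{g\in\bar G:\ \chi(g^{-1}\tau(g))=1\text{ for all }\tau\in\Gamma_\chi\}.
\]
It contains $T^F$ and $N_{F\cup E}$. Let $\gamma$ be an irreducible constituent of $L(G_\chi/K)$ on which $N_{F\cup E}$ acts by the scalar $\chi$. With $\theta^\gamma_{ij}$ as in \eqref{e:theta}, put
\begin{equation}\label{e:Theta}
\Theta^{\chi,\gamma}_{ij}=\frac1{|\Gamma_\chi|}\sum_{\tau\in\Gamma}\theta^\gamma_{ij}\circ\tau,
\end{equation}
viewed as a function on $G$ which vanishes off $G_{F,E}$. When $E=\emptyset$, we simply have $\chi=1$, $G_\chi=T^F$ and $\Theta=\theta$.

\begin{lemma}\label{l:frame}
The functions $\Theta^{\chi,\gamma}_{ij}$ form a system of matrix units of $\HH_{F,E}$.
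\end{lemma}

\begin{proof}
Since $V$ is central, $\HH(G_{F,E},M_{F,E})$ is the direct sum of the $*$-ideals
\[
\mathcal{I}_\chi=\{\psi:\ \psi(gv)=\chi(v)\psi(g)\text{ for all }g\in\bar G,\ v\in V\},
\]
where $\chi$ runs over all characters of $V$. Composition with $\tau\in\Gamma$ is a $*$-isomorphism of $\mathcal{I}_\chi$ onto $\mathcal{I}_{\chi\circ\tau}$. So the $\Gamma$-invariant functions form an algebra isomorphic to the direct sum, over the chosen representatives $\chi$, of the $\Gamma_\chi$-invariant parts of $\mathcal{I}_\chi$. The inverse isomorphism is the sum appearing in \eqref{e:Theta}.

For $\psi\in\mathcal{I}_\chi$ we have $\psi(\tau(g))=\chi(g^{-1}\tau(g))\psi(g)$. Thus $\psi$ is $\Gamma_\chi$-invariant if and only if it vanishes off $G_\chi$. The algebra of these functions has the $\theta^\gamma_{ij}$ as a system of matrix units.
\end{proof}

For $S\in\partial F$, put
\[
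Q_S=\begin{cases}Z_S&\text{if $S$ is symplectic and }S\not\subseteq E,\\ N_S&\text{otherwise.}\end{cases}
\]
Suppose that $S$ is not ordinary. Then either $S\subseteq E$, or $Q_S\le T^F$ by \eqref{e:add}. In both cases $Q_S$ is contained in $G_\chi$, is normal in $G_{F,E}$, and has $\Gamma$-invariant image in $\bar G$.

\begin{definition}
A \emph{label} is a quadruple $\lambda=(F,E,\chi,\gamma)$ as above, such that $\gamma$ is nontrivial on $Q_S$ for every $S\in\partial F$ which is not ordinary. For a label $\lambda$ we set
\[
\Phi^\lambda_{ij}=\Bigl(\prod_{\substack{S\in\partial F\\ S\text{ ordinary}}}(1-e_{N_S})\Bigr)\Theta^{\chi,\gamma}_{ij},
\qquad1\le i,j\le m_\gamma.
\]
\end{definition}

We can now state the main result of this section.

\begin{theorem}\label{t:dec2}
For every homogeneous space $X=G/K$ and every family of crests,
\[
L(X)=\bigoplus_{\lambda=(F,E,\chi,\gamma)}\ \bigoplus_{i=1}^{m_\gamma}L(X)\Phi^\lambda_{ii}
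\]
is an orthogonal decomposition into nonzero irreducible $W$-representations. Two summands are equivalent if and only if they have the same label. The spherical matrix coefficients are the functions $\Phi^\lambda_{ij}/\Phi^\lambda_{11}(1_G)$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{l:patch} to the algebras $\HH_{F,E}$.

\emph{The idempotents.} For closed $F$, let
\[
\eps_F=e_{N_F}\prod_{S\in\partial F}(1-e_{N_S}).
\]
Every closed set properly containing $F$ contains a member of $\partial F$. So $\eps_F$ acts as the identity on an irreducible representation of $G$ exactly when $F$ is the largest closed set with $N_F$ in the kernel. Hence the $\eps_F$ are orthogonal central idempotents with sum $1$, and $\eps_Fe_{N_{F'}}=0$ for closed $F'\not\subseteq F$.

Let $E_F$ be the union of all symplectic components in $\partial F$. The $e_{Z_S}$, $S\subseteq E_F$, are central idempotents of $L(G_{F,E_F})$. Put
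\[
p_{F,E}=\eps_F\prod_{S\subseteq E}e_{Z_S}\prod_{S\subseteq E_F\setminus E}(1-e_{Z_S}).
\]
These are orthogonal self-adjoint idempotents with sum $1$. Since $Z_S\le N_S$,
\begin{equation}\label{e:p}
p_{F,E}=e_{M_{F,E}}\prod_{S\in\partial F}(1-e_{Q_S}).
\end{equation}
For every frame $(F',E')$, \eqref{e:incl} shows that $e_{M_{F',E'}}$ commutes with $e_K$ and that
\[
e_{M_{F',E'}}e_K\in\HH(T^{F'},N_{F'})\subseteq\HH_W.
\]
As $p_{F,E}$ is a linear combination of products of such idempotents $e_{M_{F',E'}}$, we get $p_{F,E}e_K\in\HH_W$.

\emph{Their action on $\HH_W$.} Write $p=p_{F,E}$, and let $\psi\in\HH_{F',E'}$. If $F'\not\subseteq F$, then $p\psi=\psi p=0$.

Suppose that $F'\subseteq F$. Then $E'\setminus F\subseteq E_F$ and $G_{F',E'}\le G_{F,E_F}$, so that $p$ commutes with $\psi$. If some component $S\subseteq E'\setminus F$ is not contained in $E$, the factor $1-e_{Z_S}$ annihilates $\psi$. Otherwise $G_{F',E'}\le G_{F,E}$. In that case $\psi'=e_{M_{F,E}}e_K\psi$ belongs to $\HH_{F,E}$, and $p\psi=p\psi'$.

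By \eqref{e:sum2}, $p$ commutes with $\HH_W$ and $p\HH_W=p\HH_{F,E}$. Lemmas \ref{l:patch} and \ref{l:frame} show that the nonzero functions $p_{F,E}\Theta^{\chi,\gamma}_{ij}$ form a system of matrix units of $\HH_W$.

\emph{The nonzero terms.} We apply the factors of \eqref{e:p} to $\Theta=\Theta^{\chi,\gamma}_{ij}$. The first factor fixes $\Theta$. Suppose that $S$ is not ordinary. Since $Q_S\trianglelefteq G_\chi$, the factor $1-e_{Q_S}$ annihilates $\theta^\gamma_{ij}$ if $\gamma$ is trivial on $Q_S$, and fixes it otherwise. It has the same effect on $\Theta$, because the image of $Q_S$ is $\Gamma$-invariant. So $p\Theta=\Phi^\lambda_{ij}$ if $\lambda=(F,E,\chi,\gamma)$ is a label, and $p\Theta=0$ if it is not.

It remains to see that $\Phi^\lambda_{ij}\ne0$. The function $\Theta$ is supported in $T_S$ for every ordinary $S\in\partial F$. For such an $S$ we have $N_S\not\le T_S$. So a nonzero function $\psi$ supported in $T_S$ is not $N_S$-invariant, that is, $(1-e_{N_S})\psi\ne0$. If $\psi$ is also supported in $T_{S'}$ for another $S'\in\partial F$, then so is $(1-e_{N_S})\psi$, by \eqref{e:add}. Applying the remaining factors one at a time, we obtain $\Phi^\lambda_{ij}\neq0$. The theorem now follows from Lemma \ref{l:units}.
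\end{proof}

\begin{corollary}\label{c:generic}
Suppose that no component is symplectic. Let $F$ run over the closed sets. Let $\gamma$ run over the irreducible constituents of $L(T^F/KN_F)$ which are nontrivial on $N_c$ whenever $\{c\}\in\partial F$. Then
\[
L(X)=\bigoplus_{F,\gamma}m_\gamma V_{F,\gamma}
\]
is the isotypic decomposition under $W$. Here $V_{F,\gamma}$ is the subspace of $\Ind_{T^F}^G\gamma$ orthogonal to the $N_S$-invariant vectors for all ordinary $S\in\partial F$. In particular, if the graph has no directed cycles, then $V_{F,\gamma}=\Ind_{T^F}^G\gamma$.
\end{corollary}

\begin{proof}
Every frame has $E=\emptyset$, and the central idempotent $e_{N_S}$ projects onto the $N_S$-invariant vectors.
\end{proof}

By (S1), the hypothesis of the corollary holds whenever $|X|$ is odd.

\begin{remark}
The data $\chi$ and $G_\chi$ can be read from the graph on $E$. Say that $c$ is \emph{on} if $\chi(v_c)=-1$. Composition with $\tau_c$ reverses the state of the neighbours of $c$ if $c$ is on, and does nothing otherwise. This is the lit-only $\sigma$-game; see \cite{Hu}. Put $\alpha_{\chi,\tau}(g)=\chi(g^{-1}\tau(g))$. Then
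\[
\alpha_{\chi,\sigma\tau}(g)=\alpha_{\chi,\sigma}(g)\,\alpha_{\chi\circ\sigma,\tau}(g),
\]
and $\alpha_{\chi,\tau_c}$ is $\varphi_c$ or trivial according as $c$ is on or off. Hence $G_\chi$ is the common kernel of the characters $g\mapsto\varphi_{c_1}(g)\cdots\varphi_{c_k}(g)$, taken over the legal plays $c_1,\dots,c_k$ which start and end at $\chi$.
\end{remark}

\begin{example}
Let $G=G_1\times G_2$, with $N_i\trianglelefteq G_i$ and $K_i\le T_i\le G_i$. Take the crests $(1\times N_2,\,T_1\times G_2)$ and $(N_1\times1,\,G_1\times T_2)$. Then $W$ is generated by two crested products, one in each direction. Suppose that the indices $[N_i:N_i\cap T_i]$ are greater than $1$ and are not both equal to $2$. The two crests then form one ordinary component.

The closed set $\CC$ gives the $G$-constituents of $L(X)$ which are trivial on $N_1\times N_2$, with their original multiplicities. The empty set gives one constituent for every pair of constituents $\gamma_i$ of $L(T_i/K_i)$. It is the orthogonal complement of the $(N_1\times N_2)$-invariant vectors in
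\[
\Ind_{T_1}^{G_1}\gamma_1\otimes\Ind_{T_2}^{G_2}\gamma_2,
\]
and its multiplicity is $m_{\gamma_1}m_{\gamma_2}$.
\end{example}

\begin{example}
We return to the second example of the Introduction. Let $G=X=\mathbb{Z}_q^n$, $n\ge3$, with standard basis $b_1,\dots,b_n$. Take the crests
\[
N_i=\langle b_i+b_{i+1}\rangle,\qquad T_i=\{x:x_i=x_{i+1}\},\qquad1\le i<n.
\]
The graph is a path with arrows in both directions, and the indices in (S1) equal $q$. Both $T_\CC$ and $G/N_\CC$ have order $q$.

If $q\ge3$, Corollary \ref{c:generic} gives $2q$ constituents. There are $q$ characters trivial on $N_\CC$. In addition, for each character $\gamma$ of $T_\CC$, there is the span of those extensions of $\gamma$ to $G$ which are nontrivial on $N_\CC$.

If $q=2$, the component is symplectic and $\tau_i$ exchanges $x_i$ and $x_{i+1}$. So $\Gamma=S_n$, and $W=C_2\wr S_n$ in its exponentiation action. Theorem \ref{t:dec2} returns the $n+1$ constituents of the Hamming scheme, and the sums \eqref{e:Theta} are multiples of Krawtchouk polynomials. For $n\ge4$, this shows that the hypothesis of Corollary \ref{c:generic} cannot be omitted.
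\end{example}

\subsection{Concluding remarks}

Two questions are not addressed here.
\begin{itemize}
\item For $n\ge3$, a group between the direct product and the iterated wreath product need not be generated by maps which change a single coordinate. The larger class contains the affine group $\mathbb{F}_p^n\rtimes U$ for every unitriangular group $U$. Its constituents correspond to the orbits of $U$ on the dual space, so a decomposition for that class would have to classify the orbits of all unipotent linear groups over $\mathbb{F}_p$.
\item Bailey and Cameron also consider association schemes which do not come from groups. Formulas \eqref{e:sum1} and \eqref{e:sum2} suggest corresponding constructions for such schemes, with closed subsets in place of subgroups.
\end{itemize}

\end{document}
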